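# How much does a duality determine? Linearity in many couplings and partial solvability from O(N) coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nussinov, Ortiz and Vaezi deduced the fractional linear form of a meromorphic one-coupling duality from the Babbage equation. They then used that form to recover Ising partition functions from a quarter of their series coefficients. We strengthen both conclusions. First, every exact Kramers–Wannier duality between finite-state spin models on the square lattice is given by one of finitely many fractional linear maps. This holds for any number of complex couplings, with neither regularity nor the Babbage equation assumed. Second, reduction modulo primes recovers the partition function of an Ising ferromagnet or spin glass on $N$ sites, in polynomial time, from $(\frac12\ln 2+o(1))N$ coefficients in every dimension $D$. The required fraction drops from $1/4$ to $(\ln 2)/(2D)$. No method based on duality, symmetry and integrality can go below $(1-1/D)/(4D)$.

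## I. Introduction

A duality ties the weak-coupling expansion of one model to the strong-coupling expansion of another. We address three questions about this relation.

(1) What forces a duality to be fractional linear when there are several couplings?

(2) How many series coefficients must be supplied before the others follow in polynomial time?

(3) How small can that number be?

Nussinov, Ortiz and Vaezi [1] answered the one-coupling version of question (1): a meromorphic solution of $F(F(z))=z$ on the Riemann sphere is a Möbius map. They asserted a similar conclusion for several couplings, but there the Babbage equation is insufficient (Sec. II). We replace it by the identity between partition functions that makes $F$ a duality, and derive linearity from that identity (Sec. III).

Linear dualities are known for abelian groups [2], and planar duality of association schemes has been studied by Jaeger [3] and by Lee [4]. Those works start from an algebra of weight matrices, and the latter two allow arbitrary plane graphs with independent weights on the bonds. We start from two arbitrary matrices and use only uniform square lattices. The commutativity that emerges is reminiscent of the Motzkin–Taussky theorem [5].

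Question (2) is the problem of *partial solvability* posed in Ref. [1]. On an even periodic hypercubic lattice, the linear relations found there reduce $DN$ unknown coefficients to about $DN/4$. These relations are the MacWilliams identities of coding theory [6], and the ranks tabulated in Ref. [1] show that linear algebra yields no more. We know of no later reduction of this fraction.

The coefficients, however, are integers of bounded size. We use this to bring the input down to about $0.347N$ coefficients, independently of $D$ (Secs. V and VI). Section VII treats the case in which only the lowest orders are available. Section VIII answers question (3) up to a constant factor.

Two ideas are borrowed. Reduction modulo primes in short intervals has been used to constrain the extreme Fourier levels of symmetric Boolean functions [7,8]; see Ref. [9] for recent progress on that problem. Here it is applied to the middle levels, and it reconstructs exponentially large integers. The estimate in Sec. VII follows work on the multiplicity of zeros of polynomials with bounded coefficients [10].

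## II. General constraints on dualities with several couplings

For any nonzero polynomial $Q$, the rational map

$$(z_1,z_2)\mapsto\big(z_1,\;Q(z_1)/z_2\big)$$

solves the Babbage equation and is not fractional linear. If $Q$ has simple roots and degree at least three, the fixed curve $z_2^2=Q(z_1)$ has positive genus. No birational change of variables then makes the map linear [11]. Any explanation of linearity must therefore use the models themselves.

A $q$-state model is specified by a complex $q\times q$ matrix $W$ of Boltzmann weights, which need not be symmetric. On an oriented graph $G$ with $v(G)$ sites and $e(G)$ bonds,

$$\mathcal Z_G(W)=\sum_{s}\prod_{i\to j}W_{s_is_j}.$$

We use two kinds of square-lattice cylinder. The *free* cylinder has $L_1$ rings of $L_2$ sites. The *wired* cylinder has $L_1-1$ such rings and two poles, each pole being joined to all sites of one end ring. All rings are oriented in the same sense, and all other bonds point along the axis in the same direction. Each cylinder $G$ is the planar dual $G^*$ of the other.

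Let $W$ and $W'$ be invertible matrices without zero entries, of sizes $q$ and $q'$. We call them **dual** if there are nonzero constants $\alpha,\beta,\gamma$ such that

$$\mathcal Z_G(W)=\gamma\,\alpha^{v(G)}\beta^{e(G)}\,\mathcal Z_{G^*}(W')\tag{1}$$

for all free and wired cylinders with $L_1,L_2$ sufficiently large. The constants may depend on the couplings in any way. The Ising, Potts and $\mathbb Z_q$ dualities have this form [2].

## III. Exact dualities must be fractional linear

**Theorem 1.** *For each $q,q'$ there are finitely many linear spaces $\mathcal A_j$ of commuting normal $q\times q$ matrices, and injective linear maps $\Psi_j$ from $\mathcal A_j$ to the $q'\times q'$ matrices, with the following property. If $W$ and $W'$ are dual, then for some $j$ we have $W\in\mathcal A_j$ and $W'$ is a scalar multiple of $\Psi_j(W)$.*

**Proof.** Let $\nu(W)$ be the probability measure that gives mass $q^{-2}$ to each entry of $W$. Let $\sigma(W)$ give mass $q^{-1}$ to each eigenvalue of $W/\sqrt q$. For $q'\times q'$ matrices, use $q'$ in these definitions. The (Exchange) Lemma below provides a scalar multiple $X$ of $W'$ and a sign $\epsilon$ such that

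$$\sigma(W)=\nu(X),\qquad \nu(W)=\sigma(\epsilon X).\tag{2}$$

Finitely supported measures on $\mathbb C$ agree exactly when all their moments $\int\zeta^i$ agree. These moments are polynomials in the matrix entries. For each sign, the solutions $(W,X)$ of Eq. (2) thus form a complex algebraic set. It has finitely many irreducible components, so it suffices to treat one component $\mathcal Y$.

Schur's inequality states that $\sum_i|\lambda_i(W)|^2\le\sum_{a,b}|W_{ab}|^2$, with equality only for normal $W$. Applying it to both matrices gives

$$\int|\zeta|^2d\nu(W)=\int|\zeta|^2d\sigma(X)\le\int|\zeta|^2d\nu(X)=\int|\zeta|^2d\sigma(W)\le\int|\zeta|^2d\nu(W).$$

Equality holds throughout, so every $W$ occurring in $\mathcal Y$ is normal.

Take a holomorphic chart $x\mapsto(W(x),X(x))$ near a smooth point of $\mathcal Y$. The commutator $[W(x),W(\bar y)^\dagger]$ is holomorphic in $(x,y)$ and vanishes for $y=\bar x$. It therefore vanishes identically. The image of the chart is Zariski dense in $\mathcal Y$, so $[W_1,W_2^\dagger]=0$ for any two matrices $W_1,W_2$ occurring in $\mathcal Y$.

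A normal matrix is a polynomial in its adjoint, so these matrices also commute with each other. They are diagonal in a common orthonormal basis $u_1,\dots,u_q$. Let $\mathcal A$ be their linear span. On $\mathcal A$ the eigenvalues of $W/\sqrt q$ are the linear forms $\ell_i(W)=u_i^\dagger Wu_i/\sqrt q$.

By Eq. (2), each entry of $X$ satisfies $\prod_i\big(X_{ab}-\ell_i(W)\big)=0$ on $\mathcal Y$. Since $\mathcal Y$ is irreducible, a single factor vanishes on all of it:

$$X_{ab}=\ell_{i(a,b)}(W).$$

This formula defines a linear map $\Psi$. In the same way, $\prod_{a,b}\big(X_{ab}-\ell_i(W)\big)=0$ shows that every $\ell_i$ coincides on $\mathcal A$ with some $\ell_{i(a,b)}$. Hence $\Psi$ is injective on $\mathcal A$. ∎

**(Exchange) Lemma.** *If $W$ and $W'$ are dual, Eq. (2) holds with $X=\alpha\beta W'/\sqrt q$ and some $\epsilon=\pm1$.*

**Proof.** Fix a large $L_2$. Put $R=W^{\otimes L_2}$, and let $\Delta$ be the diagonal matrix of ring weights $\prod_jW_{s_js_{j+1}}$. Let $\mathbf 1$ be the all-ones vector and $u$ the indicator of the constant ring configurations. Then

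$$\mathcal Z_{\rm free}=\mathbf 1^{T}\Delta(R\Delta)^{L_1-1}\mathbf 1,\qquad \mathcal Z_{\rm wired}=u^{T}(R\Delta)^{L_1-1}Ru .$$

The matrix $R\Delta$ is invertible, as is its counterpart for $W'$. By the Cayley–Hamilton theorem, the difference of the two sides of Eq. (1) obeys a linear recurrence in $L_1$ with nonzero constant term. Running the recurrence backwards extends Eq. (1) to $L_1=1$. Thus, for all large $L_2$,

$$\operatorname{tr}W^{L_2}=\gamma\sum_{a,b}(\alpha\beta W'_{ab})^{L_2},\qquad \sum_{a,b}(W_{ab})^{L_2}=\gamma\alpha^2\operatorname{tr}(\beta W')^{L_2}.$$

Geometric sequences with distinct nonzero ratios are linearly independent, even when restricted to large indices. In each identity, every ratio therefore has the same total coefficient on both sides.

Summing these coefficients gives $q=\gamma q'^2$ and $q^2=\gamma\alpha^2q'$. Hence $\alpha^2=qq'$ and $\beta W'=\pm X/\sqrt{q'}$. After normalization, the two equalities of coefficients are Eq. (2). ∎

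Now take the usual expansion parameters, which are ratios of Boltzmann weights. More generally, let

$$W(z)=W_0+\sum_{i=1}^{s}z_iW_i,\qquad W'(w)=W'_0+\sum_{i=1}^{s'}w_iW'_i,$$

with linearly independent matrices in each family.

**Corollary 1.** *Let $U\subset\mathbb C^s$ be any set and $F$ any function such that $W(z)$ and $W'(F(z))$ are dual for $z\in U$. Then at each point of $U$, $F$ agrees with one of finitely many maps*

$$F_i(z)=\frac{a_{i0}+a_{i1}z_1+\dots+a_{is}z_s}{a_{00}+a_{01}z_1+\dots+a_{0s}z_s},\qquad i=1,\dots,s'.\tag{3}$$

*If $U$ is open and connected and $F$ is holomorphic, one map suffices, and its coefficient matrix has rank $s+1$.*

**Proof.** Choose a linear map $\Lambda$ with $\Lambda W'(w)=(1,w)$ for all $w$. For some $j$, the vector $(1,F(z))$ is a nonzero multiple of $\Lambda\Psi_j(W(z))$. This is Eq. (3).

For holomorphic $F$, consider the set of $z$ for which $W(z)\in\mathcal A_j$ and $\Psi_j(W(z))$ is proportional to $W'(F(z))$. These finitely many analytic sets cover $U$, so one of them equals $U$. The corresponding $\Psi_j$ maps the span of the $W_i$ injectively into the span of the $W'_i$, which gives the rank. ∎

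A form of the Babbage equation now appears as a consequence. In a self-dual family, the entries of $W(z)$ and of $W(F(F(z)))$ are both proportional to the spectrum of $W(F(z))$. Thus $F\circ F$ can only permute and rescale the Boltzmann weights.

## IV. Series expansions of Ising models and their generalizations

Consider $N$ Ising spins and $M$ interaction terms,

$$\frac{H}{k_BT}=-K\sum_{e=1}^MJ_e\prod_{i\in e}s_i,\qquad J_e=\pm1 .$$

The possible patterns of unsatisfied terms form a coset of a binary linear code. Let $k$ be its dimension; for nearest-neighbor models on a connected lattice, $k=N-1$. Let $g_w$ count the patterns with $w$ unsatisfied terms. The low-temperature (L-T) and high-temperature (H-T) series are

$$\mathcal Z=2^{N-k}e^{KM}\sum_{w=0}^Mg_we^{-2Kw}=2^N(\cosh K)^M\sum_{l=0}^MC_l\,t^l,\qquad t=\tanh K .$$

Here $g_w\ge0$ and $\sum_wg_w=2^k$. The integer $C_l$ is the sum of $\prod J_e$ over sets of $l$ terms in which each spin occurs an even number of times. There are $2^{M-k}$ such sets in all, so $|C_l|\le2^{M-k}$.

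Define the Krawtchouk polynomials $P_l$ and the transform $\hat g$ by

$$\sum_lP_l(w)t^l=(1-t)^w\big(1+(q-1)t\big)^{M-w},\qquad \hat g_l=\sum_wg_wP_l(w).\tag{4}$$

For $q=2$, the Möbius map $e^{-2K}=(1-t)/(1+t)$ and its inverse give

$$\hat g=2^kC,\qquad \hat C=2^{M-k}g.\tag{5}$$

For the $q$-state Potts model on a connected lattice, let $qg_w$ count the configurations with $w$ unequal bonds. Its H-T coefficients are $q^{1-N}\hat g_l$.

We need the standard recurrence [6, Ch. 5], with $P_{-1}=P_{M+1}=0$:

$$qw\,P_l=\big[(q-1)(M-l)+l\big]P_l-(l+1)P_{l+1}-(q-1)(M-l+1)P_{l-1}.\tag{6}$$

Iterating it has the following consequence. *If $\Pi$ is an integer polynomial in $qw$ of degree at most $j$, then*

$$\sum_wg_w\,\Pi(w)P_l(w)\tag{7}$$

*can be computed in polynomial time from $\hat g_{l-j},\dots,\hat g_{l+j}$.*

For $q=2$, Eq. (4) also gives

$$P_{M-l}(w)=(-1)^wP_l(w),\qquad P_l(M-w)=(-1)^lP_l(w).\tag{8}$$

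## V. The central coefficients determine the entire series

We take $M=2n$ even. If $M$ is odd, append one term that is always satisfied. This replaces $\hat g_l$ by $\hat g_l+(q-1)\hat g_{l-1}$ and costs one more input coefficient.

**Theorem 2.** *Let $n\ge q\ge2$, and let $g_0,\dots,g_M$ be integers with $|g_w|\le B$. Suppose that the positive integer $a$ satisfies*

$$\prod_{\substack{x<p\le x+a\\ p\ \mathrm{prime}}}p>2B\qquad\text{for all integers } n+1\le x\le M+1.\tag{9}$$

*Then $g$ can be computed, in time polynomial in $M$, $a$ and $\log B$, from the $\hat g_l$ with $|l-n|\le2a+2$. For $q=2$, those with $|l-n|\le a+2$ suffice.*

**Proof.** We find the $g_w$ from the center outwards. Suppose that they are known for $|w-n|<h$, where $0\le h\le n$, and let $u=n\pm h$. Take any prime $p$ with

$$n+h+1<p\le n+h+1+a .$$

Since $p\ge n+2$, it does not divide $q(q-1)$. Call the interval $M-p<w<p$ the *window* of $p$. It contains $u$ and the three indices $n-1,n,n+1$.

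The unknown entries in the window have indices in

$$S=\{0\le w\le M:\ h\le|w-n|<p-n\},\qquad |S|\le2a+2 .$$

Put $\Pi(w)=\prod_{v\in S\setminus\{u\}}(qw-qv)$. Its degree is at most $2a+1$, so the data determine the sum (7) for $l=n$ and $l=n+1$.

Reduce this sum modulo $p$. Terms outside the window vanish by part (i) of the (Window) Lemma below. Terms in $S\setminus\{u\}$ vanish because $\Pi$ does. Terms with $|w-n|<h$ are known. We are left with

$$g_u\,\Pi(u)P_l(u)\pmod p,\qquad l=n,\ n+1 .$$

The elements of $S$ lie in $[0,p)$, so $\Pi(u)\not\equiv0$. By part (ii) of the Lemma, one of the two values $P_l(u)$ is nonzero modulo $p$. This determines $g_u$ modulo $p$.

By Eq. (9) with $x=n+h+1$, the Chinese remainder theorem now determines $g_u$ itself. There are $M+1$ values of $u$ and at most $a$ primes for each. All integers involved have polynomial length.

For $q=2$, replace $P_l$ by

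$$R=P_n\quad(u\text{ even}),\qquad R=P_{n-1}-P_{n+1}\quad(u\text{ odd}).$$

By Eq. (8), $R$ vanishes on the parity class that does not contain $u$. We may therefore restrict $S$ to the parity class of $u$. Then $|S|\le a+2$ and $\deg\Pi\le a+1$, so only $|l-n|\le a+2$ is needed. The function $R$ still vanishes modulo $p$ outside the window.

It remains to check that $R(u)\not\equiv0$. For odd $u$, we have $P_n(u)=0$ and $R(u)=-2P_{n+1}(u)$, which is nonzero modulo $p$ by the Lemma. For even $u$, Eqs. (6) and (8) give

$$(M-2u)P_n(u)=2(n+1)P_{n+1}(u).$$

If $P_n(u)$ vanished modulo $p$, so would $P_{n+1}(u)$, contrary to the Lemma. ∎

**(Window) Lemma.** *Let $p$ be a prime not dividing $q(q-1)$, and put $r=M-p$. All indices below lie in $[0,M]$.*

*(i) If $r<l<p$, and $w\le r$ or $w\ge p$, then $P_l(w)\equiv0\pmod p$.*

*(ii) If $r<w<p$ and $r<l<p-1$, then $P_l(w)$ and $P_{l+1}(w)$ are not both divisible by $p$.*

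**Proof.** Work over $\mathbb F_p$, and write $f(t)=(1-t)^w(1+(q-1)t)^{M-w}$.

(i) The polynomial $f$ has a factor $(1-t)^p=1-t^p$ or a factor $(1+(q-1)t)^p=1+(q-1)t^p$. The remaining factor has degree $r$. So no power $t^l$ with $r<l<p$ occurs.

(ii) Suppose that both vanish. Equation (6) at index $j$ can be solved for $P_{j+1}$ when $j+1<p$, and for $P_{j-1}$ when $j-1>r$. Hence $P_j(w)=0$ for all $r<j<p$. If $p>M$, this contradicts $P_0=1$.

If $p\le M$, it follows that $f=A_0+t^pA_1$ with $\deg A_0,\deg A_1\le r$. Equivalently,

$$f=(A_0+A_1)-(1-t)^pA_1 .$$

Thus $(1-t)^w$ divides $A_0+A_1$, whose degree is less than $w$. So $A_0+A_1=0$, and $(1-t)^p$ divides $f$. But $q\ne0$ in $\mathbb F_p$, so the zero of $f$ at $t=1$ has order exactly $w<p$. This is a contradiction. ∎

The prime number theorem states that $\sum_{p\le x}\ln p=x+o(x)$. When $\ln B=O(M)$, it shows that Eq. (9) holds with

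$$a=\ln B+o(M).\tag{10}$$

The periodic $4\times4$ ferromagnet illustrates the mechanism. Here $M=32$ and $k=15$, and the window of $p=17$ contains only $w=16$. Since $P_{16}(16)=\binom{16}{8}\equiv1\pmod{17}$, part (i) of the Lemma predicts

$$2^{15}C_{16}\equiv g_{16}\pmod{17}.$$

For this lattice $C_{16}=39462$ and $g_{16}=10262$. Both sides are congruent to $11$.

## VI. Partial solvability of spin glasses and gauge theories

Consider the periodic hypercubic lattice of even side $L$ in a fixed dimension $D\ge2$, with $L\to\infty$. In Wegner's models [12], the spins live on $(d-1)$-cells and the interactions on $d$-cells, where $1\le d<D$. The case $d=1$ is the Ising model, and $d=2$ is Ising gauge theory. The signs $J_e$ are arbitrary.

**Corollary 2.** *The partition function is computable in polynomial time from*

$$\left(\frac{\ln2}{2}\cdot\frac{\min(d,D-d)}{D}+o(1)\right)M\tag{11}$$

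*series coefficients. For the Ising ferromagnet and the $\pm J$ spin glass, these are $(\frac12\ln2+o(1))N$ coefficients of the H-T series.*

**Proof.** We have $M=L^D\binom Dd$. The dimension $k=k_d$ is the rank over $\mathbb F_2$ of the coboundary map into $d$-cochains. The Betti numbers of the torus give $k_d+k_{d+1}=(L^D-1)\binom Dd$, with $k_0=0$. Hence $k=(L^D-1)\binom{D-1}{d-1}$ and $k/M\to d/D$.

Each spin occurs in an even number of terms. Therefore $g_w=0$ unless $(-1)^w=\eta$, where $\eta=\prod_eJ_e$.

The $d$-cochain equal to one on every cell is a cocycle. It sums to $L^d\equiv0\pmod 2$ on each coordinate $d$-torus, so it is a coboundary. Some spin flip thus reverses every term, and $g_{M-w}=g_w$.

By Eq. (8), these two facts give $C_{M-l}=\eta C_l$ and $C_l=0$ for odd $l$. The band $|l-n|\le a+2$ therefore contains only $a/2+O(1)$ independent H-T coefficients. Theorem 2 with $B=2^k$, together with Eq. (10), yields $g$ from $\frac12k\ln2+o(M)$ of them.

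Alternatively, apply Theorem 2 to $C$, using the second of Eqs. (5) and $B=2^{M-k}$. The data are then $\frac12(M-k)\ln2+o(M)$ independent central L-T coefficients. The better of the two choices gives Eq. (11). ∎

Ref. [1] counts $M$ unknown coefficients for these models and requires a fraction $1/4$ of them. The fraction in Eq. (11) is below $0.174$ for all $d$ and $D$. For the three-dimensional spin glass it is about $0.116$.

Ising lattices with odd periodic sides, or with open boundaries, retain one of the two symmetries. They need $(\ln2+o(1))N$ coefficients. For the Potts model, Theorem 2 with $B=q^{N-1}$ needs $(4\ln q+o(1))N$. Neither number grows with $D$.

## VII. Generating the full series from its lowest orders

Central coefficients are not the ones usually computed first. The fraction $1/4$ can also be improved when only an initial segment of the H-T series is known.

Let $H_2$ be the binary entropy function. For $D\ge3$, define $\delta_D\in(0,\frac12)$ by $H_2(\delta_D)=1-2/D$.

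**Theorem 3.** *For the Ising ferromagnet or spin glass of Sec. VI with $D\ge3$, the partition function is computable in polynomial time from the first $(\frac14-\frac12\delta_D+o(1))DN$ even-order H-T coefficients.*

**Proof.** The nonzero $g_w$ all have the same parity of $w$, fixed by $\eta$. List the entries of that parity as $y_v$, where $v=\lfloor w/2\rfloor\in[0,n]$. Since $P_l$ has degree $l$, the coefficients $C_0,\dots,C_{b-1}$ determine $\sum_vy_v\Pi(v)$ for every polynomial $\Pi$ of degree less than $b$.

Suppose that $y_v$ is known for $v>T$. If $T<b$, interpolation gives the remaining entries. Otherwise, work in $\ell^2\{0,\dots,T\}$, and let $\Pi$ be the orthogonal projection of the indicator of $T$ onto the polynomials of degree less than $b$. It is computable by rational linear algebra.

The orthonormal discrete Chebyshev polynomials $\phi_j$ on this set satisfy [13, Sec. 2.8]

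$$\phi_j(T)^2=\frac{(2j+1)\,T!^2}{(T+j+1)!\,(T-j)!}.$$

The squared norm $\rho_T^2$ of the projection error is then a telescoping sum:

$$\rho_T^2=\sum_{j=b}^T\phi_j(T)^2=\frac{T!^2}{(T+b)!\,(T-b)!}=\prod_{i=1}^b\frac{T-b+i}{T+i}.$$

It increases with $T$. Since $\|y\|_2\le2^k$, the Cauchy–Schwarz inequality gives

$$\Big|y_T-\sum_{v\le T}y_v\Pi(v)\Big|\le2^k\rho_n .$$

If $2^k\rho_n<\frac12$, rounding determines $y_T$, and we continue downwards. By Stirling's formula,

$$\log_2\rho_n=-\tfrac M2\Big[1-H_2\big(\tfrac12-\tfrac bM\big)\Big]+O(\log M).$$

With $M=DN$ and $k=N-1$, the condition holds for some $b=(\frac12-\delta_D+o(1))M$. The odd-order coefficients vanish, which halves the count. ∎

This fraction is about $0.219$ for $D=3$ and $0.195$ for $D=4$. For large $D$ it behaves as $\frac12\sqrt{(\ln2)/D}$.

## VIII. The order 1/D cannot be improved

Let $q=2$, $M=4m$ and $1\le k<M$. Call a pair of integer sequences $(C,g)$ **admissible** if it satisfies Eq. (5) and

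$$g_w\ge0,\qquad\sum_wg_w=2^k,\qquad g_{M-w}=g_w,\qquad g_w=0\ \text{ for odd }w .$$

These are the duality and symmetry constraints of a spin glass with $\eta=1$, supplemented by integrality and positivity of the state counts. The procedures above recover every admissible pair.

**Theorem 4.** *Let $M=DN$ and $k=N-1$, with $D\ge2$ fixed. Suppose that a deterministic procedure recovers every admissible pair after reading at most $b_H$ H-T coefficients and $b_L$ L-T coefficients, possibly chosen adaptively. Then*

$$Db_H+b_L\ge\Big(\frac{D-1}{4}-o(1)\Big)N.\tag{12}$$

**Proof.** Since $|P_l(w)|\le\binom Ml$, we have $|C_l|\le\binom Ml$. Each H-T reading thus has at most $2^{M+1}$ outcomes, and each L-T reading at most $2^{k+1}$. By the (Counting) Lemma below,

$$(M+1)b_H+(k+1)b_L\ge\frac{M-k}{4}\log_2\Big\lfloor\frac{2^k}{2M}\Big\rfloor .$$

Dividing by $N$ gives Eq. (12). ∎

**(Counting) Lemma.** *There are at least $A^{(M-k)/4}$ admissible pairs, where $A=\lfloor2^k/(2M)\rfloor$.*

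**Proof.** Write $G(x)=\sum_wg_wx^w$. The integer polynomials with the two required symmetries have the integral basis

$$E_j=x^{2m-2j}(1-x^2)^{2j},\qquad 0\le j\le m .$$

The transform (4) sends $E_j$ to $16^jt^{2j}(1-t^2)^{2m-2j}$. Hence $G=\sum_jc_jE_j$ has integer $C_l$ provided that $c_0=G(1)=2^k$ and that $2^{k-4j}$ divides $c_j$ for $1\le j<k/4$.

Choose $g_w\in\{0,\dots,A-1\}$ freely for even $w\le2m-k/2$, and set $g_{M-w}=g_w$. There are at least $(M-k)/4$ free entries. The resulting polynomial $G_0$ has $G_0(1)\le2^k/4$. Now put

$$G=G_0+\sum_{1\le j<k/4}\Big[2^{k-4j}x^{2m-2j}(1+x^2)^{2j}+e_jE_j\Big]+e_0x^{2m}.$$

Each $e_j$ affects only $c_j$. For $j\ge1$, choose $0\le e_j<2^{k-4j}$ so that $2^{k-4j}$ divides $c_j$.

Each bracket has nonnegative coefficients and equals $2^{k-2j}$ at $x=1$. The brackets contribute less than $2^k/3$ in total, so some integer $e_0\ge0$ makes $G(1)=2^k$. The resulting pair is admissible.

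All added terms are supported on $|w-2m|<k/2$. Different choices of $G_0$ therefore give different pairs. ∎

By Eq. (12), at least $(\frac14(1-1/D)-o(1))N$ coefficients must be read. Corollary 2 is within a factor $2\ln2\cdot D/(D-1)$ of this bound.

The two series are also unequally informative. If only L-T coefficients are read, the fraction needed is at least $\frac14(1-1/D)-o(1)$, whereas a fraction $O(1/D)$ of H-T coefficients suffices.

Finally, for $b\le M/2$ the first $b$ H-T coefficients take at most $2^{O(b^2\log(eM/b))}$ values jointly. The Lemma then forces $b/M\ge c/\sqrt{D\log D}$ for an absolute constant $c>0$. Thus Theorem 3 is optimal among initial segments up to a factor $O(\sqrt{\log D})$.

## IX. Summary

An exact Kramers–Wannier duality exchanges the entries of a Boltzmann matrix with the eigenvalues of its partner. This exchange alone forces the fractional linear form, for any number of couplings. Combined with integrality, the Ising duality then determines all but a fraction $\Theta(1/D)$ of the series coefficients. Table I collects the asymptotic input fractions.

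| Model and data supplied | Ref. [1] | This work |
|---|---|---|
| Ising ferromagnet or spin glass, central orders | $1/4$ | $(\ln2)/(2D)$ |
| The same, $D=3$ | $1/4$ | $0.116$ |
| The same, $D=4$ | $1/4$ | $0.087$ |
| Ising ferromagnet or spin glass, lowest orders, $D\ge3$ | $1/4$ | $1/4-\delta_D/2$ |
| Wegner models with arbitrary signs | $1/4$ | $(\ln2)\min(d,D-d)/(2D)$ |
| Potts models | $1/3$ | $O((\ln q)/D)$ |

*Table I. Fraction of the series coefficients required as input on even periodic lattices.*

These results have the following limits.

- Theorem 1 concerns dualities between planar spin models. It makes no claim about gauge or quantum dualities.
- We have not improved the fraction $1/8$ that Ref. [1] obtains from self-duality in $D=2$ and $D=4$. The Potts bound is an improvement only when $D$ is large compared with $\ln q$.
- Theorems 2 and 3 reduce the number of input coefficients. They do not make those coefficients easier to compute.
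- Theorem 4 applies to procedures that use only the admissibility conditions, and not to those that use further lattice structure. Within that class, the optimal number of coefficients per site lies between $1/4$ and $\frac12\ln2$ as $D\to\infty$. Its exact value remains open.
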